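\documentclass{amsart}
\usepackage{amssymb,enumerate,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\agr}{\operatorname{gr}}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\chr}{\operatorname{char}}

\begin{document}

\title[No Ulrich modules, by counting lengths]{Non-existence of Ulrich modules by counting lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyengar, Ma, Walker, and Zhuang showed that a Gorenstein normal domain of dimension two need not have an Ulrich module, and neither need a complete intersection domain of dimension two. We give a short proof of their theorem that uses only lengths and multiplicities. One ring serves for both assertions: it is a normal complete intersection, defined by three explicit equations over an arbitrary field. The same count also rules out lim Ulrich sequences.
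\end{abstract}

\maketitle

\section{Introduction}
A finitely generated module over a local ring has a minimal number of generators. It also has a multiplicity, which records how fast its quotients by the powers of the maximal ideal grow. For a maximal Cohen-Macaulay module the first number never exceeds the second, and the modules that attain this bound are called Ulrich modules. However singular the ring may be, an Ulrich module has the Hilbert function of a free module over a regular local ring. This makes such modules valuable in the study of multiplicities; see, for instance, \cite{Ma}.

Ulrich~\cite{Ulrich} asked in 1984 if every Cohen-Macaulay local ring has one. Forty years later Iyengar, Ma, Walker, and Zhuang~\cite{IMWZ} gave counterexamples, by studying the cohomology of sheaves on the blowup of the closed point. The purpose of this note is to show that the Hilbert function already decides the matter. Over a suitable ring, two computations of a single length give incompatible answers.

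\subsection*{A more detailed introduction}
Let $(R,\fm)$ be a commutative noetherian local ring. We write $\nu(M)$ for the minimal number of generators of an $R$-module $M$ and $e(M)$ for its multiplicity. An \emph{Ulrich module} is a maximal Cohen-Macaulay module $U\neq 0$ with $\nu(U)=e(U)$. Such modules exist over the following rings, among others:
\begin{enumerate}[\quad$\bullet$]
\item standard graded Cohen-Macaulay domains of dimension two \cite{BHU};
\item local rings whose associated graded ring is a complete intersection \cite{HUB};
\item complete equidimensional local rings of dimension two with infinite residue field and with $\proj(\agr_\fm R)$ geometrically reduced \cite{IMW}.
\end{enumerate}

The first local domains without Ulrich modules are due to Yhee~\cite{Yhee}; they are not Cohen-Macaulay. The main result of \cite{IMWZ}, Theorem~1.1 there, provides two kinds of examples in dimension two: Gorenstein normal domains, and complete intersection domains. Since complete intersections are Gorenstein, the statement below contains both halves of that result.

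\begin{theorem}
\label{th:intro}
Let $k$ be any field, and let $R$ be the localization at the origin, or the completion at the origin, of
\[
\frac{k[s,t,x_1,x_2,x_3]}{(x_1^3+x_1^4-s^2-t^3,\ \ x_2^3+x_2^4-st,\ \ x_3^3+x_3^4-t^2-s^3)}\,.
\]
Then $R$ is a normal domain of dimension two, it is a complete intersection, and it has no Ulrich modules.
\end{theorem}

The equations are arranged so that, for $J=(s,t)$, the ideal $J^2$ is a reduction of $\fm^3$. In particular $\fm J^2\subseteq\fm^4$. For an Ulrich module $U$ of multiplicity $e$, however, the length of $U/\fm^4U$ is $10e$, while that of $U/\fm J^2U$ is at most $39e/4$. This is Theorem~\ref{th:noU}. Normality is read off from the Jacobian matrix, in Section~\ref{se:examples}, and that finishes the proof.

The closest earlier work is \cite{IMWZ}, and two ideas come from there. One is that a root of the maximal ideal obstructs Ulrich modules; in \cite[Theorem~3.1]{IMWZ} the root is an ideal sheaf on the blowup. The other is to set $s^2,st,t^2$ equal to cubic forms in three further variables; our equations are a variation on those of \cite[Section~4]{IMWZ}. What is new is the length count, and a choice of equations for which normality is easy to see. The count takes the place of blowups, Ulrich sheaves, and section rings. The equations take the place of two separate constructions: a non-normal complete intersection, shown to be a domain using a Newton polytope, and a Gorenstein ring in characteristic zero, built from a theta characteristic and not a complete intersection. To our knowledge, no normal complete intersection without Ulrich modules has been recorded before.

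Section~\ref{se:further} is not needed for Theorem~\ref{th:intro}. It shows that the count also recovers the two families above and the general criterion of \cite{IMWZ}. It shows as well that these rings have no lim Ulrich sequences, a point left open in \cite[Section~1]{IMWZ}.

\section{Ulrich modules and their Hilbert functions}
\label{se:basic}
Throughout, $(R,\fm,k)$ is a noetherian local ring of dimension $d$, modules are finitely generated, and $\ell$ denotes length. A \emph{parameter ideal} is one generated by a system of parameters. Everything in this section is standard.

\subsection*{Multiplicities and reductions}
For an $\fm$-primary ideal $I$ and a module $M$, set
\[
e(I,M)\coloneqq\lim_{n\to\infty}\frac{d!\,\ell(M/I^nM)}{n^d}
\qquad\text{and}\qquad e(M)\coloneqq e(\fm,M)\,.
\]
The definition gives $e(I^a,M)=a^de(I,M)$. An ideal $J\subseteq I$ is a \emph{reduction} of $I$ if $I^{n+1}=JI^n$ for some $n$, and then $e(J,M)=e(I,M)$. When $k$ is infinite, every $\fm$-primary ideal has a reduction that is a parameter ideal. See \cite[Section~4.6]{BH} for these facts. The flat extension $R\to R[X]_{\fm R[X]}$ makes the residue field infinite and preserves lengths, dimension, and depth.

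Suppose that $M$ is maximal Cohen-Macaulay and that $J$ is a parameter ideal. Then $J$ is generated by an $M$-regular sequence, so $\agr_J(M)\cong (M/JM)[X_1,\dots,X_d]$ by \cite[Theorem~1.1.8]{BH}. Therefore $e(J,M)=\ell(M/JM)$, and when $d=2$ one has
\begin{equation}
\label{eq:parameter}
\ell(M/J^nM)=\binom{n+1}{2}e(J,M)\qquad\text{for all $n\ge 0$.}
\end{equation}

\subsection*{Ulrich modules}
If a parameter ideal $Q$ is a reduction of $\fm$ and $U\neq 0$ is maximal Cohen-Macaulay, then $e(U)=\ell(U/QU)$, whereas $\nu(U)=\ell(U/\fm U)$. So $U$ is Ulrich exactly when $QU=\fm U$. This determines its Hilbert function; compare \cite{BHU}.

\begin{lemma}
\label{le:hilbert}
If $\dim R=2$ and $U$ is an Ulrich module, then
\[
\ell(U/\fm^nU)=\binom{n+1}{2}e(U)\qquad\text{for all $n\ge 0$.}
\]
\end{lemma}

\begin{proof}
We may take $k$ to be infinite and choose $Q$ as above. From $QU=\fm U$ one gets $Q^nU=\fm^nU$ for all $n$. Now apply \eqref{eq:parameter} to $Q$.
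\end{proof}

\section{A criterion for non-existence}
\label{se:criterion}

\begin{theorem}
\label{th:noU}
Let $(R,\fm)$ be a noetherian local ring of dimension two. If there is an ideal $J=(s,t)$ such that $J^2$ is a reduction of $\fm^3$, then $R$ has no Ulrich modules.
\end{theorem}

\begin{proof}
Suppose $U$ is an Ulrich module and set $e\coloneqq e(U)=\nu(U)>0$. The ideal $J$ is $\fm$-primary, hence a parameter ideal, and
\[
4\,e(J,U)=e(J^2,U)=e(\fm^3,U)=9e\,.
\]
Thus \eqref{eq:parameter} gives $\ell(U/J^2U)=3\,e(J,U)=27e/4$. Since $J^2$ is generated by three elements, $\nu(J^2U)\le 3e$. Using Lemma~\ref{le:hilbert} and the inclusion $\fm J^2\subseteq \fm^4$, we obtain
\[
10e=\ell(U/\fm^4U)\le \ell(U/\fm J^2U)=\ell(U/J^2U)+\nu(J^2U)\le \frac{27}{4}e+3e=\frac{39}{4}e\,.
\]
This is a contradiction.
\end{proof}

\section{Examples: Normal complete intersections}
\label{se:examples}
Let $k$ be a field, and let $P$ be either the localization or the completion of $k[s,t,x_1,x_2,x_3]$ at the origin. The ring in Theorem~\ref{th:intro} is $R=P/(f_1,f_2,f_3)$, where
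\[
f_i\coloneqq x_i^3(1+x_i)-q_i\qquad\text{and}\qquad (q_1,q_2,q_3)\coloneqq(s^2+t^3,\ st,\ t^2+s^3)\,.
\]

\begin{proof}[Proof of Theorem~\ref{th:intro}]
Set $J\coloneqq(s,t)R$. By Nakayama's lemma the $q_i$ generate $J^2$. Since each $1+x_i$ is a unit, it follows that
\begin{equation}
\label{eq:key}
J^2=(x_1^3,x_2^3,x_3^3)R\,.
\end{equation}

\emph{The ring $R$ is a complete intersection of dimension two.} By \eqref{eq:key} the ideal $J$ is $\fm$-primary, so $\dim R\le 2$. As $R$ is defined by three equations in a regular local ring of dimension five, the claim follows.

\emph{It has no Ulrich modules.} By \eqref{eq:key} the ideal $J^2$ lies in $\fm^3$ and contains the cube of each of the five generators of $\fm$. A monomial of degree $12$ in five elements is divisible by the cube of one of them. Hence $\fm^{12}=J^2\fm^9$, so $J^2$ is a reduction of $\fm^3$, and Theorem~\ref{th:noU} applies.

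\emph{It is a normal domain.} Since $R$ is local and Cohen-Macaulay of dimension two, Serre's criterion reduces us to showing that $R_\fp$ is regular for each prime $\fp\ne\fm$. Such a prime does not contain both $s$ and $t$. We claim:
\begin{quote}
At most one $q_i$ is in $\fp$, and if $q_i$ is in $\fp$, then $\partial_sq_i$ or $\partial_tq_i$ is not.
\end{quote}
Indeed, if $q_1\in\fp$, then neither $s$ nor $t$ is in $\fp$. So $q_2\notin\fp$, and also $q_3\notin\fp$ because $q_1-tq_3=s^2(1-st)$. Moreover one of the derivatives $2s$ and $3t^2$ is outside $\fp$, since one of $2$ and $3$ is nonzero in $k$. The case $q_3\in \fp$ is symmetric. The derivatives of $q_2$ are $t$ and $s$. This proves the claim.

The Jacobian matrix of $f_1,f_2,f_3$ is
\[
\begin{pmatrix}
-\partial_sq_1 & -\partial_tq_1 & \delta_1 & 0 & 0\\
-\partial_sq_2 & -\partial_tq_2 & 0 & \delta_2 & 0\\
-\partial_sq_3 & -\partial_tq_3 & 0 & 0 & \delta_3
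\end{pmatrix}
\qquad\text{where $\delta_i=x_i^2(3+4x_i)$.}
\]
The factor $3+4x_i$ is a unit if $\chr k\neq 3$, and equals $x_i$ otherwise. So $\delta_i\in\fp$ if and only if $x_i\in \fp$, that is, if and only if $q_i\in\fp$. By the claim, the matrix has rank three modulo $\fp$. Let $\mathfrak P$ be the preimage of $\fp$ in $P$. Derivations carry $\mathfrak P^2P_{\mathfrak P}$ into $\mathfrak PP_{\mathfrak P}$, so the $f_i$ are linearly independent in $\mathfrak PP_{\mathfrak P}/\mathfrak P^2P_{\mathfrak P}$. Thus $R_\fp$ is regular.
\end{proof}

\begin{remark}
The higher order terms are there only to treat all characteristics at once. When $\chr k\ne 2,3$, the same proof works for the graded ring with equations
\[
x_1^3=s^2+t^2,\qquad x_2^3=st,\qquad x_3^3=s^2-t^2\,.
\]
In both cases $e(J,R)=27$ and $e(R)=12$. For an Ulrich module of rank $r$, the inequality in the proof of Theorem~\ref{th:noU} would read $120r\le 117r$.
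\end{remark}

\section{Further applications of the count}
\label{se:further}

\subsection*{The earlier examples}
For graded rings the hypothesis of Theorem~\ref{th:noU} can be checked in a single degree.

\begin{corollary}
\label{co:graded}
Let $S$ be a finitely generated $\mathbb N$-graded $k$-algebra of dimension two with $S_0=k$ and $S_1=0$, and set $\fm=S_{\geqslant 1}$. Suppose $s,t\in S_3$ form a system of parameters and $s^2,st,t^2\in\fm^3$. Then $S_\fm$ and its completion satisfy the hypothesis of Theorem~\ref{th:noU}, and so have no Ulrich modules.
\end{corollary}

\begin{proof}
Set $J=(s,t)$. The ideal $\fm^3$ is generated by homogeneous elements $w$ of degree at least $6$. As $S$ is finite over $k[s,t]$, each such $w$ satisfies a homogeneous equation $w^n+a_1w^{n-1}+\dots+a_n=0$ with $a_i\in k[s,t]$. Since $a_i$ has degree at least $6i$, it lies in $J^{2i}$. So $\fm^3$ is integral over $J^2$, which means that $J^2$ is a reduction of $\fm^3$; see \cite[Corollary~1.2.5]{HS}. This persists after localization and completion.
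\end{proof}

The rings in \cite[Theorem~4.1]{IMWZ} are $k[s,t,x,y,z]/(s^2-x^3,st-f,t^2-z^3)$, where $f(x,y,z)$ is a cubic form monic in $y$. With $x,y,z$ in degree $2$ and $s,t$ in degree $3$, the corollary visibly applies.

The rings in \cite[Theorem~5.1]{IMWZ} are $S=\bigoplus_{j\geqslant 0}\Gamma(C,\mathcal L^j)$. Here $C$ is a smooth non-hyperelliptic curve of genus $g\ge 3$ over an algebraically closed field of characteristic zero, $\mathcal L^2\cong\omega_C$, and $\Gamma(C,\mathcal L)=0$. The bundle $\mathcal L^3$ has degree $3g-3\ge 2g$, so it has two sections $s,t$ with no common zero, and these form a system of parameters. By Max Noether's theorem the canonical ring of $C$ is generated in degree one, so $S_6=(S_2)^3\subseteq\fm^3$. Again the corollary applies.

\subsection*{Other exponents}
The numbers $2$ and $3$ matter only in that their ratio is not an integer.

\begin{theorem}
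\label{th:general}
Let $(R,\fm)$ be a noetherian local ring with $d=\dim R\ge 2$. Suppose $I^a$ is a reduction of $\fm^b$, for an ideal $I$ and positive integers $a,b$ with $a\nmid b$. Then $R$ has no Ulrich modules.
\end{theorem}

\begin{proof}
Suppose $U$ is Ulrich. We may take $k$ to be infinite, and choose a reduction $(y_1,\dots,y_d)$ of $\fm$. The module $U/(y_3,\dots,y_d)U$ is Ulrich over $R/(y_3,\dots,y_d)$, and the hypothesis passes to this quotient. So we may assume $d=2$. Replacing $I$ by a reduction, we may also assume that it is a parameter ideal.

Set $\lambda=b/a$ and $c=\lfloor\lambda\rfloor$, so that $e(I,U)=\lambda^2e(U)$. One has $\fm^cI^a\subseteq\fm^{b+c}$, and $I^aU/\fm^cI^aU$ is a quotient of $(U/\fm^cU)^{a+1}$. Hence \eqref{eq:parameter} and Lemma~\ref{le:hilbert} give
\[
0\le \binom{a+1}{2}\lambda^2+(a+1)\binom{c+1}{2}-\binom{b+c+1}{2}=\frac a2(\lambda-c)(\lambda-c-1)\,.
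\]
The right-hand side is negative, since $c<\lambda<c+1$.
\end{proof}

\begin{remark}
This contains \cite[Theorem~3.1]{IMWZ}. The hypothesis there is that $\mathcal I^n=\fm\mathcal O_B$, where $n\ge 2$ and $\mathcal I$ is a locally principal ideal sheaf on the blowup $B=\proj(\bigoplus_q\fm^q)$. Write $\mathcal I$ as the sheaf associated to a homogeneous ideal $\bigoplus_q I_q$ of the Rees algebra, so that $I_{q+1}=\fm I_q$ for $q\gg0$. Homogeneous ideals defining the same sheaf agree in large degrees. Thus $I_q^n=\fm^{nq+1}$ for $q\gg 0$, and Theorem~\ref{th:general} applies.
\end{remark}

\subsection*{Lim Ulrich sequences}
Following Ma~\cite[Section~2]{Ma}, a sequence $(M_n)$ of modules of dimension $d$ is \emph{weakly lim Ulrich} if $e(M_n)/\nu(M_n)\to 1$ and
\[
\ell(M_n/QM_n)-e(Q,M_n)=o(\nu(M_n))
\]
for some parameter ideal $Q$. This estimate then holds for every parameter ideal, by \cite[Proposition~2.6]{Ma}. Lim Ulrich sequences are in particular weakly lim Ulrich. Yhee~\cite{Yhee} found domains, not Cohen-Macaulay, that have no such sequences.

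\begin{theorem}
\label{th:lim}
A ring satisfying the hypothesis of Theorem~\ref{th:noU} has no weakly lim Ulrich sequence.
\end{theorem}

\begin{proof}
Suppose $(M_n)$ is such a sequence, and write $M=M_n$ and $\nu=\nu(M_n)$. We may take $k$ to be infinite and choose a reduction $Q=(y,z)$ of $\fm$. Then
\[
\ell(M/QM)=\nu+o(\nu)\qquad\text{and}\qquad \ell(M/JM)=\tfrac94\nu+o(\nu)\,.
\]
Since $JM/J^2M$ is a quotient of $(M/JM)^2$, the count in Theorem~\ref{th:noU} yields
\[
\ell(M/\fm^4M)\le 3\,\ell(M/JM)+3\nu=\tfrac{39}{4}\nu+o(\nu)\,.
\]

For a lower bound, note that $(y^4,z^4)$ is a parameter ideal and a reduction of $\fm^4$, so $\ell(M/(y^4,z^4)M)=16\nu+o(\nu)$. The six monomials $y^iz^j$ with $i,j\le 3$ and $i+j\ge4$ filter $Q^4M/(y^4,z^4)M$ by six quotients of $M/QM$. Hence
\[
\ell(M/Q^4M)\ge 10\nu+o(\nu)\,.
\]
For $0\le i\le 3$, the module $\fm^{i+1}Q^{3-i}M/\fm^iQ^{4-i}M$ is a quotient of a sum of $\nu(\fm^iQ^{3-i})$ copies of $\fm M/QM$, and $\fm M/QM$ has length $o(\nu)$. So $\ell(\fm^4M/Q^4M)=o(\nu)$, and therefore $\ell(M/\fm^4M)\ge 10\nu+o(\nu)$. For large $n$ this contradicts the upper bound.
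\end{proof}

\end{document}
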